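\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\hY}{\widehat{Y}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
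\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\title[The optimal bound for threefold local volumes]{A short proof of the optimal bound for local volumes of threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.~Liu's theorem that a Gorenstein canonical threefold singularity which is not a hypersurface has local volume at most $9$, with equality exactly for the quotient singularity $\frac13(1,1,1)$. The proof uses neither K-stability nor minimizers of the normalized volume. Its main step applies Kawamata--Viehweg vanishing to show that a plane section of a Newton--Okounkov cone has no interior lattice points.
\end{abstract}

\maketitle

\section{Introduction}

To a klt singularity $x\in X$, C.~Li \cite{Li18} attached its local volume $\hvol(x,X)$, the infimum of the normalized volumes of the valuations centered at $x$. Upper bounds for this invariant restrict the singularities of K-semistable Fano varieties \cite{Liu18}. In dimension three, Liu and Xu \cite{LX19} proved that a singular point has local volume at most $16$. Liu \cite{Liu25} then found the best possible bound outside the class of hypersurfaces. The purpose of this article is to give a simpler proof of his result.

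\begin{thm}[{\cite[Theorem 1.1]{Liu25}}]\label{thm:main}
If a Gorenstein canonical threefold singularity $x\in X$ is not a hypersurface singularity, then $\hvol(x,X)\leq 9$. The value $9$ is attained if and only if $x\in X$ is a cyclic quotient singularity of type $\frac13(1,1,1)$.
\end{thm}

We know of two earlier proofs. Liu's proof is an induction on the number of crepant divisors over $x$. It runs a minimal model program, goes case by case through Reid's list of non-normal del Pezzo surfaces \cite{Rei94}, and constructs contractions by Artin approximation. It also uses the finite degree formula and the uniqueness of the minimizer \cite{XZ21}. Later, Han \cite{Han26} proved the much more general inequality $\hvol\leq n^{n-1}\mld$ in every dimension $n\geq 2$, together with its equality case, and deduced Theorem \ref{thm:main} from it. His proof rests on the stable degeneration theorem \cite{XZ25}, the approximation of the minimizer by Koll\'ar components that are almost K-semistable, the finite degree formula, and the local-to-global volume comparison.

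Our proof is confined to dimension three, but it needs none of these tools. They are replaced by the following estimate for one explicit valuation, the order of vanishing $\ord_p$ at a smooth point of a crepant model.

\begin{thm}\label{thm:double}
Let $x\in X$ be a Gorenstein canonical threefold singularity, let $\mu:W\to X$ be a crepant birational morphism, and let $p\in W$ be a smooth closed point with $\mu(p)=x$. Suppose that $\fm_x\cO_{W,p}\subset (z)$ for some $z\in\fm_p^2$. Then
\[
\hvol(x,X)\leq \hvol_{X,x}(\ord_p)<9.
\]
\end{thm}

Here is an outline of the argument. The leading exponents at $p$ of the regular functions on $X$ span a convex cone $\sigma\subset\bR^3_{\geq0}$, whose volume bounds that of $\ord_p$. By Kawamata--Viehweg vanishing, if $\gamma$ is an interior lattice point of $\sigma$, then $\gamma-(1,1,1)$ is a leading exponent. In general coordinates, the hypothesis on $z$ prevents a leading exponent from having first entry $1$. So the section of $\sigma$ at first coordinate $2$ has no interior lattice points, and plane geometry gives Theorem \ref{thm:double}.

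To deduce Theorem \ref{thm:main}, we take for $W$ a terminalization of $\Bl_xX$. Theorem \ref{thm:double} disposes at once of all the cases in which the fiber of $W$ over $x$ is reducible, non-reduced, or non-normal. In the remaining case the exceptional divisor of $\Bl_xX$ is a normal del Pezzo surface of degree at most $9$.

This last step follows \cite{LX19,Liu25}. Computing volumes by counting leading exponents is the method of Newton--Okounkov bodies \cite{LM09,KK12,Cut13}. Our lifting result, Proposition \ref{prop:lift}, is a global analogue of Howald's description of monomial multiplier ideals \cite{How01}. The idea of producing adjoint sections from a Newton--Okounkov body through vanishing theorems appears in the work of K\"uronya and Lozovanu \cite{KL17}. The rearrangement used in Lemma \ref{lem:convex} is Blaschke's shaking, whose effect on lattice points was studied by Freyer and Lucas \cite[Section 3]{FL22}.

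\section{Preliminaries}

The ground field $\bk$ is algebraically closed of characteristic zero, and our terminology is that of \cite{KM98}. A threefold singularity is a \emph{hypersurface singularity} if its embedding dimension is at most $4$. It is \emph{of type $\frac13(1,1,1)$} if its complete local ring is isomorphic to $\bk[[t_1,t_2,t_3]]^{\mu_3}$, where $\mu_3$ acts by scalars. We shrink $X$ around $x$ whenever convenient.

\subsection{Local volumes}

\begin{defn}[\cite{Li18}]
Let $x\in X$ be a klt threefold singularity, and let $v$ be a real valuation centered at $x$ with finite log discrepancy $A_X(v)$. Put $\fa_m(v):=\{f\in\cO_{X,x}\mid v(f)\geq m\}$ and
\[
\vol(v):=\lim_{m\to\infty}\frac{\dim_\bk \cO_{X,x}/\fa_m(v)}{m^3/3!},\qquad \hvol_{X,x}(v):=A_X(v)^3\vol(v).
\]
The \emph{local volume} $\hvol(x,X)$ is the infimum of $\hvol_{X,x}(v)$ over all such $v$.
\end{defn}

\begin{thm}[Izumi's inequality, \cite{Izu85,Ree89}]\label{thm:izumi}
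Let $v$ be a divisorial valuation centered at a closed point $x$ of a normal variety $X$. There is a constant $C>0$ such that $v(f)\leq Cj$ for all $j\geq 0$ and all $f\in\fm_x^j\setminus\fm_x^{j+1}$.
\end{thm}

The next lemma is well known (see \cite{LL19}). We recall a proof that avoids K-stability.

\begin{lem}\label{lem:quotient}
If $x\in X$ is of type $\frac13(1,1,1)$, then $\hvol(x,X)\geq 9$.
\end{lem}

\begin{proof}
The local volume depends only on the complete local ring \cite[Proposition 2.24]{HLQ23}, so let $X=\bA^3/\mu_3$. Given $v$, put $\fa_m=\fa_m(v)$ and $\fb_m=\fa_m\cO_{\bA^3,0}$. The quotient map has degree $3$ and is \'etale in codimension one. Hence $\lct(\fb_m)=\lct(\fa_m)\leq A_X(v)/m$, and the Hilbert--Samuel multiplicities satisfy $e(\fb_m)=3e(\fa_m)$. The inequality $\lct(\fb_m)^3e(\fb_m)\geq 27$ of \cite{dFEM04} now gives $A_X(v)^3e(\fa_m)/m^3\geq9$. Finally, $e(\fa_m)/m^3\to\vol(v)$ by \cite{LM09,Cut13}.
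\end{proof}

\subsection{Canonical threefolds}

Recall that canonical singularities are Cohen--Macaulay, and that terminal threefold singularities are isolated \cite[Theorem 5.22 and Corollary 5.18]{KM98}.

\begin{thm}[Reid]\label{thm:reid}
Let $X$ be a threefold with Gorenstein canonical singularities.
\begin{enumerate}
\item If $x\in X$ is not a hypersurface singularity, then $\Bl_xX$ is Gorenstein canonical and $\Bl_xX\to X$ is crepant \cite[Corollary 2.10 and Theorem 2.11]{Rei80}.
\item There is a crepant projective birational morphism $W\to X$ with $W$ terminal \cite{Rei83}, \cite[Theorem 6.23]{KM98}.
\end{enumerate}
\end{thm}

\subsection{Normal del Pezzo surfaces}

\begin{thm}[\cite{Bre80,HW81}]\label{thm:dP}
Let $E$ be a normal projective Gorenstein surface with $-K_E$ ample, and put $d=K_E^2$. Then one of the following holds.
\begin{enumerate}
\item $E$ is rational and has du Val singularities. In this case $d\leq 9$, with equality only for $E\cong\bP^2$.
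\item $E$ is a cone over an elliptic curve polarized by a line bundle of degree $d$. In this case the vertex has embedding dimension $\max\{3,d\}$.
\end{enumerate}
\end{thm}

The bound in (1) is Noether's formula $d=10-\rho$ on the minimal resolution.

\section{Lifting lattice points by vanishing}\label{sec:lift}

In this section $X=\Spec R$ is a Gorenstein canonical threefold whose canonical sheaf is generated by a $3$-form $\omega_0$. We fix a crepant birational morphism $\mu:W\to X$, a smooth closed point $p\in W$ with image $x$, and regular parameters $u_1,u_2,u_3$ at $p$. Thus $R\subset\cO_{W,p}\subset\bk[[u_1,u_2,u_3]]$. Since $\mu$ is crepant,
\begin{equation}\label{eq:omega}
\omega_0=h\,du_1\wedge du_2\wedge du_3\qquad\text{for a unit }h\in\cO_{W,p}.
\end{equation}

Write $|\alpha|=\alpha_1+\alpha_2+\alpha_3$ and $\one=(1,1,1)$. Order the exponents $\alpha\in\bZ^3_{\geq0}$ by comparing the triples $(|\alpha|,\,\alpha_2+\alpha_3,\,\alpha_3)$ lexicographically. For $0\neq f\in\cO_{W,p}$, let $\nu(f)=(\nu_1(f),\nu_2(f),\nu_3(f))$ be the smallest exponent occurring in the power series of $f$. Then $\nu(fg)=\nu(f)+\nu(g)$ and $|\nu(f)|=\ord_p(f)$. Put
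\[
\Gamma:=\nu(R\setminus\{0\}),\qquad \sigma:=\text{the closed convex cone in $\bR^3_{\geq 0}$ generated by }\Gamma.
\]
For a closed convex cone $\tau\subset\bR^3_{\geq0}$, we denote by $\vol(\tau)$ the Lebesgue measure of $\{\alpha\in\tau\mid|\alpha|\leq1\}$ multiplied by $3!$.

\begin{lem}\label{lem:count}
We have $\hvol_{X,x}(\ord_p)\leq 27\vol(\sigma)$.
\end{lem}

\begin{proof}
Truncation of power series identifies $\cO_{X,x}/\fa_m(\ord_p)=R/(R\cap\fm_p^m)$ with a space of polynomials of degree less than $m$. By Gaussian elimination, its dimension is the number of $\gamma\in\Gamma$ with $|\gamma|<m$. This is at most the number of lattice points $\gamma\in\sigma$ with $|\gamma|\leq m$, so $\vol(\ord_p)\leq\vol(\sigma)$. Since $\mu$ is crepant, $A_X(\ord_p)=3$.
\end{proof}

We use Kawamata--Viehweg vanishing in the following form \cite[Theorem 1-2-3]{KMM87}. Let $V\to X$ be a projective log resolution of a nonzero ideal $\fb\subset R$, with $\fb\cO_V=\cO_V(-D)$. Then
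\begin{equation}\label{eq:KV}
H^1\bigl(V,\omega_V(-\lfloor cD\rfloor)\bigr)=0\qquad\text{for all }c\in\bQ_{>0}.
\end{equation}
Indeed, $X$ is affine and $-cD$ is nef and big over $X$.

\begin{prop}\label{prop:lift}
If $\gamma\in\bZ^3$ lies in the interior of $\sigma$, then $\gamma-\one\in\Gamma$.
\end{prop}

\begin{proof}
The entries of $\gamma$ are positive, so $\gamma-\one\in\bZ^3_{\geq0}$. We will realize $\gamma-\one$ by lifting the residue of a monomial $3$-form from the exceptional divisor of a weighted blow-up of $p$.

\smallskip
\textbf{Step 1.} \emph{The weighted blow-up.}
As $\gamma$ is an interior point, there are nonzero $f_1,\dots,f_r\in R$, vanishing at $x$, such that the vectors $\nu(f_j)$ span $\bR^3$ and
\begin{equation}\label{eq:gamma}
\gamma=\sum_j c_j\nu(f_j)\qquad\text{with all }c_j>0.
\end{equation}
For a positive integer $N$, take the primitive weight vector $w=(N^2,N^2+N,N^2+N+1)$, so that $\langle w,\alpha\rangle=N^2|\alpha|+N(\alpha_2+\alpha_3)+\alpha_3$. If $\delta\in\bZ^3_{\geq0}$ is fixed and $N\gg0$, then every exponent smaller (resp.\ larger) than $\delta$ has smaller (resp.\ larger) weight than $\delta$. In that case $\nu(f)=\delta$ if and only if the lowest weight part of $f$ is a nonzero multiple of $u^\delta$. Fix $N$ so that this holds for $\delta=\gamma-\one$ and for each $\delta=\nu(f_j)$.

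Replacing the $f_j$ by powers and rescaling the $c_j$, we arrange that all the $f_j$ have the same weighted order $d>0$. The lowest weight part of $f_j$ is still a multiple of $u^{\nu(f_j)}$. Put $c:=\sum_jc_j$. By \eqref{eq:gamma}, $cd=\langle w,\gamma\rangle$ is a positive integer.

Let $F$ be the exceptional divisor of the $w$-weighted blow-up of $p$, so that $\ord_F$ is the weighted order. Choose a basis $\delta_0,\delta_1,\delta_2$ of $\bZ^3$ with $\langle w,\delta_0\rangle=1$ and $\delta_1,\delta_2\in w^\perp$. Then $u^{\delta_0}$ is a uniformizer along $F$, and the functions $y_1=u^{\delta_1}|_F$ and $y_2=u^{\delta_2}|_F$ generate $\bk(F)$. Hence the form
\[
\Omega:=\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}\wedge\frac{du_3}{u_3}
\]
has a simple pole along $F$, with residue $\Omega_F=\pm\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}$.

Take a projective log resolution $V\to X$ of $\fb=(f_1,\dots,f_r)$ on which $F$ appears, and write $\fb\cO_V=\cO_V(-D)$. From now on $F$ denotes the divisor on $V$. It is smooth, and it has coefficient $d$ in $D$. Put
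\[
M:=\omega_V(F-\lfloor cD\rfloor),\qquad \eta:=u^\gamma\,\Omega .
\]
Since $\ord_F(\eta)=cd-1$, the form $\eta$ is a rational section of $M$ with neither a zero nor a pole along $F$.

\smallskip
\textbf{Step 2.} \emph{The section $\eta|_F$ of $M|_F$ is regular.}
Let $G$ be a prime divisor on $F$. Choose $i$ such that $f_i$ generates $\fb\cO_V$ at the generic point of $G$. Let $\lambda:w^\perp\to\bR$ be the linear form with $\lambda(\alpha)=\ord_G(u^\alpha|_F)$ for $\alpha\in w^\perp\cap\bZ^3$. Each $f_j/f_i$ is regular at the generic point of $G$, and it restricts on $F$ to a nonzero constant multiple of $u^{\nu(f_j)-\nu(f_i)}|_F$. Therefore $\lambda(\nu(f_j)-\nu(f_i))\geq0$, and
\[
b:=\lambda\bigl(\gamma-c\,\nu(f_i)\bigr)=\sum_jc_j\,\lambda\bigl(\nu(f_j)-\nu(f_i)\bigr)\geq0 .
\]
The differences $\nu(f_j)-\nu(f_i)$ span $w^\perp$, so $b>0$ unless $\lambda=0$.

Near the generic point of $G$ we have $D=\Div(f_i)$, so the divisor of $\eta$ as a section of $M$ is
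\[
\bigl(\Div(\Omega)+F\bigr)+\bigl(\Div(u^\gamma)-c\Div(f_i)\bigr)+\bigl(cD-\lfloor cD\rfloor\bigr).
\]
None of the three summands contains $F$, and the last one is effective. Restricting to $F$ gives
\[
\ord_G(\eta|_F)\geq\ord_G(\Omega_F)+b.
\]
If $\lambda\neq0$, then $b>0$, while $\ord_G(\Omega_F)\geq-1$ because $\Omega_F$ is a logarithmic form. If $\lambda=0$, then $y_1$ and $y_2$ are units along $G$, so $\ord_G(\Omega_F)\geq0$. In both cases the integer $\ord_G(\eta|_F)$ is greater than $-1$, as required.

\smallskip
\textbf{Step 3.} \emph{Lifting.}
By \eqref{eq:KV} we have $H^1(V,M(-F))=0$, so $\eta|_F$ extends to a section $\eta'\in H^0(V,M)$. Since $\lfloor cD\rfloor\geq F$, this section is a regular $3$-form on $V$. As $X$ is normal, $\eta'=f\omega_0$ for some $f\in R$. By \eqref{eq:omega} we have $\eta'/\eta=fh/u^{\gamma-\one}$, and this function restricts to $1$ on $F$. Thus the lowest weight part of $fh$ is $u^{\gamma-\one}$. By the choice of $N$, we get $\nu(f)=\nu(fh)=\gamma-\one$.
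\end{proof}

\section{Proofs}

\subsection{Cones with a lattice-free section}

\begin{lem}\label{lem:convex}
Let $\sigma\subset\bR^3_{\geq0}$ be a closed convex cone such that
\begin{enumerate}
\item $|\alpha|\leq C\alpha_1$ for some constant $C$ and all $\alpha\in\sigma$;
\item no lattice point with first coordinate $2$ lies in the interior of $\sigma$.
\end{enumerate}
Then $\vol(\sigma)<\frac13$.
\end{lem}

\begin{proof}
We may assume that $\sigma$ has nonempty interior. By (1), $\sigma$ is the cone over the compact convex set $P=\{(a,b)\mid(2,a,b)\in\sigma\}\subset\bR^2_{\geq0}$. By (2), $P$ has no interior lattice points. The substitution $\alpha=\rho\cdot(2,a,b)$ gives
\[
\vol(\sigma)=I(P):=\int_P\frac{4\,da\,db}{(2+a+b)^3}.
\]

Slide each vertical chord of $P$ down until its lower end lies on the $a$-axis, and call the resulting set $P'$. It is compact and convex, because the length of the chord is a concave, upper semicontinuous function of $a$. We have $I(P')\geq I(P)$, because the integrand decreases in $b$. Moreover, $P'$ has no interior lattice points. Indeed, if $(m,n)$ were one, then the line $a=m$ would meet the interior of $P$ in an open segment of length greater than $n\geq1$, and such a segment contains a lattice point.

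Next, slide each horizontal chord of $P'$ to the left until it meets the $b$-axis. For the same reasons, we obtain a compact convex set $P''$ with no interior lattice points and with $I(P'')\geq I(P)$. The lengths of the horizontal chords of $P'$ do not increase with the height. Hence $P''$ contains the rectangle $[0,a]\times[0,b]$ whenever it contains $(a,b)$.

As $(1,1)$ is not an interior point of $P''$, it follows that $P''$ is disjoint from $(1,1)+\bR^2_{>0}$. Separating these two convex sets by a line, we find $s,t\geq0$ with $s+t=1$ such that
\[
P''\subset T:=\{(a,b)\in\bR^2_{\geq0}\mid sa+tb\leq1\}.
\]
The closed cone over $\{2\}\times T$ is spanned by the vectors $(1,0,0)$, $(2s,1,0)$ and $(2t,0,1)$, whose determinant is $1$. Therefore
\[
\vol(\sigma)\leq I(P'')\leq I(T)=\frac1{(1+2s)(1+2t)}=\frac1{3+4st}\leq\frac13.
\]
If $st>0$, the last inequality is strict. If $st=0$, then $T$ is an infinite strip while $P''$ is bounded, so $I(P'')<I(T)$.
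\end{proof}

\subsection{The case of a singular fiber}

\begin{proof}[Proof of Theorem \ref{thm:double}]
Shrink $X$ so that we are in the setting of Section \ref{sec:lift}, and put $k=\ord_p(z)\geq2$. After a general linear change of the parameters, the monomial $u_1^k$ occurs in $z$, and so $\nu(z)=(k,0,0)$.

Let $0\neq f\in R$, and let $j\geq0$ be the integer with $f\in\fm_x^j\setminus\fm_x^{j+1}$. Then $z^j$ divides $f$ in $\cO_{W,p}$. Together with Theorem \ref{thm:izumi}, this gives
\[
\nu_1(f)\geq2j,\qquad |\nu(f)|=\ord_p(f)\leq Cj,
\]
where $C$ does not depend on $f$. These inequalities imply condition (1) of Lemma \ref{lem:convex}. They also show that $\nu_1(f)=0$ when $j=0$ and that $\nu_1(f)\geq2$ otherwise. Thus no element of $\Gamma$ has first coordinate $1$, and Proposition \ref{prop:lift} gives condition (2). By Lemmas \ref{lem:count} and \ref{lem:convex}, we conclude that $\hvol_{X,x}(\ord_p)\leq27\vol(\sigma)<9$.
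\end{proof}

\subsection{The case of a normal fiber}

Let $x\in X$ be as in Theorem \ref{thm:main}. Put $Y=\Bl_xX$, and let $E$ be the Cartier divisor with $\fm_x\cO_Y=\cO_Y(-E)$. By Theorem \ref{thm:reid}, $Y$ is Gorenstein canonical and crepant over $X$, and there is a crepant projective birational morphism $g:W\to Y$ with $W$ terminal. The Cartier divisor $Z:=g^*E$ is the scheme-theoretic fiber of $W\to X$ over $x$.

\begin{prop}\label{prop:normal}
Suppose that the scheme $Z$ is smooth at each of its points that is a smooth point of $W$. Then $\hvol(x,X)\leq9$. If equality holds, then $E\cong\bP^2$ and $\cO_E(-E)\cong\cO_{\bP^2}(3)$.
\end{prop}

\begin{proof}
The surface $Z$ is Cohen--Macaulay, being a Cartier divisor on $W$, and it has finitely many singular points. So $Z$ is normal by Serre's criterion. It is connected by Zariski's main theorem, hence integral. Since $Z$ maps onto the surface $E$, the fibers of $g$ over $E$ have dimension at most one, and only finitely many of them have positive dimension. As $Y$ is normal, $Z\to E$ is an isomorphism away from these fibers. Thus $E$ is irreducible and regular in codimension one. It is also Cohen--Macaulay, so it is a normal surface.

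Every point $y\in E$ is a hypersurface singularity of $Y$. Otherwise Theorem \ref{thm:reid}(1) would give a crepant divisor centered at $y$. Since $W$ is terminal, this divisor would appear on $W$, which contradicts $\dim g^{-1}(y)\leq1$. In particular, all points of $E$ have embedding dimension at most $4$.

By adjunction, $E$ is Gorenstein and $\omega_E^{-1}\cong\cO_E(-E)$ is ample. Theorem \ref{thm:dP} now shows that $K_E^2\leq9$, with equality only if $E\cong\bP^2$. Since $A_X(\ord_E)=1$ and $\fm_x^m\subset\fa_m(\ord_E)$, we have
\[
\hvol(x,X)\leq\vol(\ord_E)\leq e(\fm_x)=(-E|_E)^2=K_E^2\leq 9,
\]
and both assertions follow.
\end{proof}

For the equality case, \cite{Liu25} and \cite{Han26} invoke Schlessinger's rigidity theorem. We use instead the standard argument with formal neighborhoods.

\begin{lem}\label{lem:rigid}
If $E\cong\bP^2$ and $\cO_E(-E)\cong\cO_{\bP^2}(3)$, then $x\in X$ is of type $\frac13(1,1,1)$.
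\end{lem}

\begin{proof}
Let $\hY$ be the formal completion of $Y$ along $E$. For $j\geq1$ we have exact sequences
\[
0\to\cO_{\bP^2}(3j)\to\cO^\times_{(j+1)E}\to\cO^\times_{jE}\to1 .
\]
The sheaves on the left have no higher cohomology, so the restriction $\Pic(\hY)\to\Pic(E)$ is bijective (see \cite[Exercise II.9.6]{Har77}). Hence there is a line bundle $\cL$ on $\hY$ with $\cL|_E\cong\cO_{\bP^2}(1)$ and $\cL^{\otimes3}\cong\cO_{\hY}(-E)$. Since $H^1(\bP^2,\cO(3j+1))=0$ for all $j$, the homogeneous coordinates $t_1,t_2,t_3$ of $\bP^2$ lift to sections $s_1,s_2,s_3\in H^0(\hY,\cL)$.

By the theorem on formal functions, $\widehat{\cO}_{X,x}=H^0(\hY,\cO_{\hY})$. This ring is complete and separated for the filtration $J_j:=H^0(\hY,\cO_{\hY}(-jE))$, and $J_j/J_{j+1}$ injects into $H^0(\bP^2,\cO(3j))$. If $q$ is a form of degree $3j$, then $q(s_1,s_2,s_3)$ is an element of $J_j$ whose image in $H^0(\bP^2,\cO(3j))$ is $q$. The substitution $t_i\mapsto s_i$ therefore defines a homomorphism $\bk[[t_1,t_2,t_3]]^{\mu_3}\to\widehat{\cO}_{X,x}$ that is bijective on associated graded rings. By completeness, it is an isomorphism.
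\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $W$ and $Z$ as above. If $Z$ is singular at some smooth point $p$ of $W$, then a local equation $z$ of $Z$ lies in $\fm_p^2$ and generates $\fm_x\cO_{W,p}$. Theorem \ref{thm:double} then gives $\hvol(x,X)<9$. Otherwise Proposition \ref{prop:normal} gives $\hvol(x,X)\leq9$, and by Lemma \ref{lem:rigid} equality forces $x\in X$ to be of type $\frac13(1,1,1)$. Conversely, a singularity of this type has local volume $9$ by Lemma \ref{lem:quotient} and the upper bound just proved.
\end{proof}

\section{An example}

The following example explains why the constant $9$ appears in Theorem \ref{thm:double}. It also shows that the bound in Lemma \ref{lem:convex} is no longer strict without condition (1).

\begin{expl}
Let $X$ be the product of a surface $A_2$-singularity with $\bA^1$, and let $W$ be the product of the minimal resolution with $\bA^1$. Take $p$ on the intersection of the two exceptional divisors. There are coordinates at $p$ in which these divisors are $u_1=0$ and $u_1+u_2=0$, and
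\[
R=\bk[\,q,\;u_1q,\;u_2q,\;u_3\,],\qquad q=u_1(u_1+u_2).
\]
The four generators have leading exponents $(2,0,0)$, $(3,0,0)$, $(2,1,0)$ and $(0,0,1)$. A homogeneous element of $\bk[q,u_1q,u_2q]$ of degree $m$ is divisible by $q^{\lceil m/3\rceil}$, so $\sigma=\{\alpha\in\bR^3_{\geq0}\mid2\alpha_2\leq\alpha_1\}$. Its section at $\alpha_1=2$ is the strip $0\leq a\leq1$, $b\geq0$, which is the extremal set in the proof of Lemma \ref{lem:convex}. Accordingly $27\vol(\sigma)=9$, the local volume of a transversal $A_2$-singularity. In Theorem \ref{thm:double} the whole maximal ideal is divisible by $z$. This makes the section bounded, and the inequality becomes strict.
\end{expl}

\end{document}
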